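\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\i}{\mathbf{i}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\CC}{\mathrm{CC}}

\title{Taylor's Formula, Stokes' Formula and the Radul Cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Rodsphon. The first is the residue formula for the boundary of the operator trace in an abstract pseudodifferential calculus whose zeta functions have multiple poles. We obtain it from one Taylor estimate for a scalar function. The second identifies this class, for the Heisenberg calculus on a trivial foliation, with the fundamental class of the cosphere bundle. We obtain it by applying Stokes' formula to an absolutely convergent integral. The index formula for Heisenberg elliptic operators follows.
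\end{abstract}

\maketitle

\section*{Introduction}

The operator trace on regularizing operators does not extend to a trace on pseudodifferential operators. The obstruction is a cyclic $1$-cocycle on formal symbols, which computes the Fredholm index. On a closed manifold it is the Radul cocycle \cite{Rad}, and its expression as a residue is the trace defect formula, see \cite{MN}. Working in the abstract calculus of Connes--Moscovici and Higson \cite{CM,Hig}, Rodsphon \cite{Rod} extended this formula to zeta functions with multiple poles. He then computed the class of the cocycle for the Heisenberg calculus on $\R^n$. This paper gives simpler proofs of these results, which are Theorems 0.1--0.3 of \cite{Rod}. The separate discussion of conic manifolds in \cite{Rod} is not considered.

Section 1 fixes the setting and represents operators by their kernels in a spectral representation of the reference operator $\Delta$. Section 2 proves the general formula.

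\begin{thm}\label{A}
Let $\Psi$ be an algebra of abstract pseudodifferential operators associated to an operator $\Delta$ of order $r$, whose zeta functions have poles of order at most $p$ at zero. Let $\S=\Psi/\Psi^{-\infty}$. The boundary $\partial[\Tr]\in\HP^1(\S)$ of the operator trace is represented by
\[
c(a_0,a_1)=\sum_{k=1}^{p}\frac{(-1)^{k-1}}{k!}\fint^{k}a_0\,\delta^k(a_1),
\qquad \delta=[\log\Delta^{1/r},\,\cdot\,].
\]
\end{thm}

The proof in \cite{Rod}, to which the later note \cite{Rod2} also refers, starts from the Connes--Moscovici expansion of $[\Delta^{-z},Q]$. That expansion is obtained from iterated resolvent identities and Cauchy integrals, and is then rearranged in powers of $\delta$. On kernels, conjugation by $\Delta$ is multiplication by a positive function $t$, and both steps reduce to Taylor's formula for $t^{-z/r}$. This point of view is the elementary Hilbert--Schmidt case of the double operator integrals of Birman and Solomyak. See \cite{HMN} for operator integrals in the abstract calculus.

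Section 3 treats the trivial foliation $\R^n=\R^{n_1}\times\R^{n_2}$. Let $\S^0_H$ be the algebra of formal Heisenberg symbols of order $0$, and $\sigma$ the principal symbol. Orient $T^*\R^n$ by $\omega^n$, where $\omega=\sum d\xi_j\wedge dx_j$, and orient the Heisenberg cosphere bundle $S^*_H=\{|\xi|'=1\}$ as the boundary of $\{|\xi|'\le1\}$.

\begin{thm}\label{B}
On $\S^0_H$, the Radul cocycle $c(a_0,a_1)=\fint a_0[\log|\xi|',a_1]$ is $(B,b)$-cohomologous to
\[
\psi(a_0,\dots,a_{2n-1})=\frac{1}{(2\pi\i)^n(2n-1)!}\int_{S^*_H}\sigma(a_0)\,d\sigma(a_1)\cdots d\sigma(a_{2n-1}).
\]
\end{thm}

\begin{thm}\label{C}
Let $P$ be a Heisenberg elliptic matrix of operators of order $0$, with formal symbol $u$ and principal symbol $g=\sigma(u)$. Then
\[
\Ind(P)=\Tr(\Ind[u])=-\frac{(n-1)!}{(2\pi\i)^n(2n-1)!}\int_{S^*_H}\tr\big((g^{-1}dg)^{2n-1}\big).
\]
\end{thm}

Two proofs of Theorem \ref{B} are given in \cite{Rod}. The first regularizes a family of cocycles by averaging over all positions of a factor $\Delta^{-z/4}$. It computes their coboundaries as residues in every degree, compares them by excision, and evaluates the last one. The second uses Quillen's algebra cochains. Much more general theorems are proved in \cite{Per,PR} by means of an algebraic JLO formula.

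Our proof needs none of these residue computations. The intermediate cochains matter only when one argument is regularizing, so the way they are regularized is irrelevant. In top degree, the form $da_0\cdots da_{2n-1}$ is integrable, because its leading term is a $2n$-form pulled back from a manifold of dimension $2n-1$. Stokes' formula then produces $\psi$ directly.

Several ingredients are borrowed. The multiplier $F$ and the transgression in Lemma \ref{trans} are those used on regularizing operators in \cite[Section 3.3]{Rod}, where they are modelled on Connes' treatment of Fredholm modules \cite{Con}. The top cocycle on regularizing operators, and its equivalence with the trace, appear in Elliott--Natsume--Nest \cite{ENN}. Stokes' formula for forms with symbol coefficients is studied in \cite{MMP}, and relative cocycles made of a regularized trace and its symbolic boundary are studied in \cite{LMP}. For the ordinary calculus, Theorem \ref{C} is the Fedosov--H\"ormander formula \cite{Fed}, \cite[Section 19.3]{Hor}.

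\section{Abstract pseudodifferential operators and their kernels}

\subsection{The calculus}
Let $\Delta\ge\varepsilon>0$ be a self-adjoint operator on a separable Hilbert space $H$. Put $H^\infty=\bigcap_k\operatorname{dom}\Delta^k$, and fix $r>0$.

\begin{df}\label{calc}
An \emph{algebra of abstract pseudodifferential operators} is a filtered algebra $\Psi=\bigcup_m\Psi^m$ of operators on $H^\infty$ with the following properties.
\begin{enumerate}
\item[(i)] Left and right multiplication by $\Delta^{\pm1}$ map $\Psi^m$ to $\Psi^{m\pm r}$, and $[\Delta,\Psi^m]\subset\Psi^{m+r-1}$.
\item[(ii)] For some $\nu$, the elements of order $<-\nu$ extend to trace-class operators on $H$.
\item[(iii)] For $P\in\Psi$, the function $\zeta_P(z)=\Tr(P\Delta^{-z/r})$, defined for large $\Re z$, extends meromorphically to $\C$, with a pole of order at most $p$ at $0$.
\end{enumerate}
The elements of $\Psi^{-\infty}=\bigcap_m\Psi^m$ are called \emph{regularizing}.
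\end{df}

These conditions follow from those of \cite[Section 1.4]{Rod}. We do not require $\Delta$ to have compact resolvent, so operators on $\R^n$ will be covered as well.

\subsection{Residues and the logarithmic commutator}
Let $\Pf$ denote the constant term of a Laurent expansion at $0$, and set
\[
\tau(P)=\Pf\zeta_P(z),\qquad
\fint^kP=\Res_{z=0}z^{k-1}\zeta_P(z)=\Pf z^k\zeta_P(z)\quad(k\ge1).
\]
If $\ord P<-\nu-r$, then $\zeta_P(z)=\Tr(P\Delta\cdot\Delta^{-1-z/r})$ is holomorphic for $\Re z>-r$. In that case $\tau(P)=\Tr P$ and all residues of $P$ vanish.

By (i), the map
\[
T(Q)=\Delta Q\Delta^{-1}-Q=[\Delta,Q]\Delta^{-1}
\]
lowers the order by one. As in \cite[Section 2.2]{Rod2}, the commutator with $\log\Delta^{1/r}$ is defined by the asymptotic series $\delta=\frac1r\log(1+T)$. Its truncations are
\begin{equation}\label{delta}
\delta_N=\ell_N(1+T),\qquad \ell_N(t)=\frac1r\sum_{j=1}^N\frac{(-1)^{j-1}}{j}(t-1)^j .
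\end{equation}
Thus $\fint^kP\delta^k(Q)$ means $\fint^kP\delta_N^k(Q)$, which is independent of $N$ for large $N$. The second expansion of $\delta$ used in \cite{Rod} is the same definition applied to the pair $(\Delta^{1/r},1)$ instead of $(\Delta,r)$.

\subsection{Kernels}
By the spectral theorem, we may assume that $H=L^2(X)$ and that $\Delta$ is multiplication by a function $\mu\ge\varepsilon$. Let $P\in\Psi^m$, and let $j,k$ be integers with $m+r(j+k)<-\nu$. Then $\Delta^jP\Delta^k$ is Hilbert--Schmidt, so it has a kernel in $L^2(X\times X)$. Write this kernel as
\[
\mu(\xi)^j\,P(\xi,\eta)\,\mu(\eta)^k .
\]
The function $P(\xi,\eta)$ does not depend on $(j,k)$, since lowering $j$ or $k$ composes the operator with a bounded multiplication operator. We call it the kernel of $P$.

Put $t=\mu(\xi)/\mu(\eta)$. Then $T$ multiplies kernels by $t-1$, and $\delta_N$ multiplies them by $\ell_N(t)$. Moreover, for large $j$ and $\Re z\gg rj$, we have $\zeta_{PQ}(z)=\Tr(\Delta^{-j}P\cdot Q\Delta^{j-z/r})$, where both factors are Hilbert--Schmidt. Hence
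\begin{equation}\label{kernel}
\zeta_{PQ}(z)=\iint P(\eta,\xi)\,Q(\xi,\eta)\,\mu(\eta)^{-z/r}\,d\xi\,d\eta\qquad(\Re z\gg0).
\end{equation}

\subsection{The Heisenberg calculus on a trivial foliation}\label{heis}
On $\R^{n_1}\times\R^{n_2}$, let $w_j=1$ for $j\le n_1$ and $w_j=2$ for $j>n_1$. Put
\[
\nu=\sum_j w_j,\qquad
|\xi|'=\Big(\sum_{j\le n_1}\xi_j^4+\sum_{j>n_1}\xi_j^2\Big)^{1/4},\qquad
h_R(x,\xi)=(x,R^{w_1}\xi_1,\dots,R^{w_n}\xi_n)
\]
for $R>0$. A symbol of order $m$ is a smooth function satisfying
\[
|x^\gamma\partial_x^\beta\partial_\xi^\alpha a(x,\xi)|\le C_{\alpha\beta\gamma}(1+|\xi|')^{m-\sum w_j\alpha_j}.
\]
It is classical if it has an asymptotic expansion $a\sim\sum_{j\ge0}a_{m-j}$ with $h_R^*a_k=R^ka_k$. Let $\Psi_H$ be the algebra of operators $a(x,D)$, $D=-\i\partial_x$, with $a$ classical of integer order. We identify operators with their symbols, and put $\S_H^0=\Psi^0_H/\Psi_H^{-\infty}$. The symbols in \cite{Rod} are compactly supported in $x$. They form a subalgebra of ours, and our results restrict to it.

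Fix a smooth function $\lambda(\xi)>0$ equal to $|\xi|'$ for $|\xi|'\ge1$. We use the following standard facts about the calculus, see \cite{BG,CM}. Composition is given by
\begin{equation}\label{star}
a\star a'\sim\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a\;D_x^\alpha a'.
\end{equation}
The operators $x_j$, $D_j$, $\lambda(D)^{\pm1}$ are multipliers of $\Psi_H$, of orders $0$, $w_j$, $\pm1$, and obey the same rule. Operators of order $0$ are bounded on $L^2(\R^n)$. Operators of order $<-\nu$ are trace-class, with $\Tr a=(2\pi)^{-n}\int a\,dx\,d\xi$.

Take $\Delta=\lambda(D)$ and $r=1$, so that $\zeta_a(z)=(2\pi)^{-n}\int a\lambda^{-z}\,dx\,d\xi$. In polar coordinates on $\{|\xi|'\ge1\}$, the term $a_k$ contributes a constant multiple of $(z-k-\nu)^{-1}$. So Definition \ref{calc} holds with $p=1$, and $\fint=\fint^1$ is the usual residue
\[
\fint a=\frac1{(2\pi)^n}\int_{S^*_H}a_{-\nu}\,\iota_L\frac{\omega^n}{n!},\qquad L=\sum_jw_j\xi_j\partial_{\xi_j}.
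\]
We also see that
\begin{equation}\label{conv}
\tau(a)=(2\pi)^{-n}\int a\,dx\,d\xi\qquad\text{if }\ord a<-\nu .
\end{equation}
Finally, \eqref{star} says that $f(\xi)\star a=f(\xi+D_x)a$, expanded as a Taylor series in $D_x$, while $a\star f=fa$. On formal symbols we therefore have $1+T=\lambda(\xi+D_x)/\lambda(\xi)$, and
\[
\delta=\log\lambda(\xi+D_x)-\log\lambda(\xi)=[\log|\xi|',\,\cdot\,].
\]

\section{The Radul cocycle in the presence of multiple poles}

\subsection{The boundary of a trace}
Let $I$ be an ideal of an algebra $A$, and let $\tau$ be a linear form on $A$ vanishing on $[A,I]$. Then $(a_0,a_1)\mapsto\tau([a_0,a_1])$ descends to a cyclic $1$-cocycle on $A/I$, which represents $\partial[\tau|_I]\in\HP^1(A/I)$. This is the standard description of the boundary map on traces, see \cite{Nis}.

Our functional $\tau$ extends the trace on $\Psi^{-\infty}$, and residues vanish on $\Psi^{-\infty}$. Theorem \ref{A} is therefore a consequence of the next proposition, which also shows that $\tau([\Psi,\Psi^{-\infty}])=0$.

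\subsection{The trace defect}

\begin{prop}\label{defect}
For all $P,Q\in\Psi$,
\[
\tau([P,Q])=\sum_{k=1}^{p}\frac{(-1)^{k-1}}{k!}\fint^kP\,\delta^k(Q).
\]
\end{prop}

\begin{proof}
Fix an integer $j$ such that $\ord(\Delta^{-j}P)<-\nu$. Take $N\ge p$ so large that $Y=T^{N+1}(Q)\Delta^{j+1}$ has order $<-\nu$, and put
\[
R(z,t)=\sum_{k=0}^N\frac{(-z\,\ell_N(t))^k}{k!}-t^{-z/r}.
\]
Apply \eqref{kernel} to each product $P\delta_N^k(Q)$, and to $QP$ with the names $\xi,\eta$ exchanged. For $\Re z\gg0$, this gives
\begin{equation}\label{main}
\sum_{k=0}^N\frac{(-z)^k}{k!}\zeta_{P\delta_N^k(Q)}(z)-\zeta_{QP}(z)
=\iint P(\eta,\xi)\,Q(\xi,\eta)\,R(z,t)\,\mu(\eta)^{-z/r}\,d\xi\,d\eta .
\end{equation}

Since $\ell_N$ is the Taylor polynomial of $\frac1r\log t$ at $t=1$, the function $R$ vanishes to order $N+1$ there. It has at most power growth as $t\to0$ or $\infty$. So, for $z$ in any compact set, there are a constant $C$ and an integer $M$ such that
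\[
|R(z,t)|\le C\,|t-1|^{N+1}(t^M+t^{-M})\qquad(t>0).
\]
On a compact subset of $\{\Re z>-r\}$ we also have $|\mu^{-z/r}|\le C'\mu$. The integrand in \eqref{main} is then bounded by a constant times
\[
\big|\mu(\eta)^{-j}P(\eta,\xi)\big|\cdot(t^M+t^{-M})\,|Y(\xi,\eta)| .
\]
This is integrable by the Cauchy--Schwarz inequality, because $\Delta^{-j}P$ and $\Delta^{\pm M}Y\Delta^{\mp M}$ are Hilbert--Schmidt.

The right-hand side of \eqref{main} is thus holomorphic for $\Re z>-r$. It vanishes at $z=0$, since $R(0,t)=0$. Hence the constant term of the left-hand side at $0$ is zero, which is the stated formula.
\end{proof}

\section{The class of the Radul cocycle on a trivial foliation}

We now work in the setting of Section \ref{heis}. Proposition \ref{defect} reads $\tau([P,Q])=\fint P\delta(Q)$. As $\delta$ lowers the order by one,
\begin{equation}\label{tracial}
\tau([P,Q])=0\qquad\text{if }\ord P+\ord Q\le-\nu .
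\end{equation}

\subsection{Cochains}
For an algebra $A$ with unitalization $A^+$, let $\CC^m(A)$ be the space of $(m+1)$-linear forms on $A^+$ that vanish when $a_j=1$ for some $j\ge1$. Periodic cyclic cohomology is computed by finite sums of such cochains, with the differential $B+b$, where
\begin{align*}
b\phi(a_0,\dots,a_{m+1})&=\sum_{j=0}^m(-1)^j\phi(a_0,\dots,a_ja_{j+1},\dots,a_{m+1})+(-1)^{m+1}\phi(a_{m+1}a_0,a_1,\dots,a_m),\\
B\phi(a_0,\dots,a_{m-1})&=\sum_{j=0}^{m-1}(-1)^{j(m-1)}\phi(1,a_j,\dots,a_{m-1},a_0,\dots,a_{j-1}).
\end{align*}
The complex of $\S_H^0$ is the subcomplex of cochains on $\Psi^0_H$ that vanish whenever one argument is regularizing. We write $\phi\equiv\phi'$ when $\phi-\phi'$ lies in this subcomplex. With the convention $\tau(1)=0$, the Radul cocycle is $c=b\tau=(B+b)\tau$.

\subsection{Operator-valued forms}
Let $\Omega$ be the tensor product of $\Psi_H$ with the exterior algebra on the $dx_j$, $d\xi_j$. Through symbols, its elements are differential forms on $T^*\R^n$, but their coefficients are multiplied as operators. We have $[D_j,a]=-\i\partial_{x_j}a$ and $[x_j,a]=\i\partial_{\xi_j}a$. So the multiplier
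\[
F=\i\sum_j(D_j\,dx_j-x_j\,d\xi_j)
\]
satisfies, with graded commutators,
\[
[F,\alpha]=d\alpha,\qquad F^2=\i\omega .
\]
In particular, $F^2$ is central and $F$ anticommutes with $da$ for $a\in\Psi_H$.

Define $\tau$ on forms of top degree by $\tau(a\,\omega^n/n!)=\tau(a)$. For forms of the appropriate degrees, \eqref{tracial} and \eqref{conv} give
\begin{equation}\label{rules}
\tau(\alpha\beta)=(-1)^{|\alpha||\beta|}\tau(\beta\alpha),\qquad \tau(d\beta)=0,
\qquad\text{if $\beta$ has regularizing coefficients.}
\end{equation}

Consider the following cochains on $\Psi_H^0$:
\[
\chi_m(a_0,\dots,a_m)=\tau\big(F^{2n-m}\,a_0\,da_1\cdots da_m\big),\qquad 0\le m\le 2n.
\]
Here $\chi_0=\i^nn!\,\tau$. By the Leibniz rule, the sum defining $b\chi_m$ telescopes to
\begin{equation}\label{bchi}
b\chi_m(a_0,\dots,a_m,a)=(-1)^m\tau\big(F^{2n-m}[\alpha,a]\big),\qquad\alpha=a_0\,da_1\cdots da_m .
\end{equation}

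\subsection{Transgression}

\begin{lem}\label{trans}
For odd $m<2n$, we have $b\chi_m\equiv-\chi_{m+1}$ and $B\chi_m\equiv2m\,\chi_{m-1}$.
\end{lem}

\begin{proof}
Suppose that one argument is regularizing, so that \eqref{rules} applies. Put $Z=F^{2n-m-1}$, which is a closed central form of even degree. By \eqref{bchi}, the value of $b\chi_m$ is
\[
\tau(ZFa\alpha)-\tau(ZF\alpha a)=\tau\big(Z(Fa-aF)\alpha\big)=\tau(Z\,da\,\alpha)=-\tau(Z\alpha\,da),
\]
which is the value of $-\chi_{m+1}$.

Next, $B\chi_m(a_0,\dots,a_{m-1})$ is the sum of the $m$ cyclic permutations of $\tau(ZF\,da_0\cdots da_{m-1})$. They are all equal: moving the last differential to the front costs one sign, and moving it past $F$ costs another. Put $\beta=a_0\,da_1\cdots da_{m-1}$, which has even degree. Then $F\,d\beta+d(F\beta)=2F^2\beta$, so the sum is
\[
m\,\tau(ZF\,d\beta)=2m\,\tau(ZF^2\beta)=2m\,\chi_{m-1}(a_0,\dots,a_{m-1}).\qedhere
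\]
\end{proof}

\subsection{Stokes' formula}

\begin{lem}\label{stokes}
We have $b\chi_{2n}=0$ and $B\chi_{2n}=\i^n(2n)!\,\psi$.
\end{lem}

\begin{proof}
Let $\Omega_0\subset\Omega$ consist of the forms whose coefficient of $dx_I\,d\xi_J$ has order at most $-\sum_{j\in J}w_j$. This is a differential subalgebra containing $\Psi^0_H$. For $\alpha\in\Omega_0$, the limit
\[
\sigma(\alpha)=\lim_{R\to\infty}h_R^*\alpha\qquad(\xi\ne0)
\]
keeps the homogeneous components of exactly these orders. The map $\sigma$ extends the principal symbol and commutes with $d$. By \eqref{star}, it takes products to ordinary exterior products.

The coefficient of a $2n$-form in $\Omega_0$ has order at most $-\nu$. So \eqref{bchi} and \eqref{tracial} give $b\chi_{2n}=0$.

Now let $\beta=a_0\,da_1\cdots da_{2n-1}$. The functions $\sigma(a_j)$ are invariant under dilations, so they are pulled back from $S_H^*$. This manifold has dimension $2n-1$, and therefore
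\[
\sigma(d\beta)=d\sigma(a_0)\cdots d\sigma(a_{2n-1})=0 .
\]
The coefficient of $d\beta$ thus has order $<-\nu$. Since all symbols decrease rapidly in $x$, \eqref{conv} and Stokes' formula give
\[
(2\pi)^n\tau(d\beta)=\lim_{R\to\infty}\int_{|\xi|'\le R}d\beta
=\lim_{R\to\infty}\int_{S^*_H}h_R^*\beta
=\int_{S^*_H}\sigma(a_0)\,d\sigma(a_1)\cdots d\sigma(a_{2n-1}).
\]
The last integral is alternating in $a_0,\dots,a_{2n-1}$, by Stokes' formula on $S_H^*$. Hence the $2n$ terms of $B\chi_{2n}$ are all equal to $\tau(d\beta)$, and their sum is $\i^n(2n)!\,\psi(a_0,\dots,a_{2n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For odd $m<2n$, Lemma \ref{trans} says that
\[
E_m=(B+b)\chi_m+\chi_{m+1}-2m\,\chi_{m-1}
\]
is a cochain on $\S_H^0$. Its coboundary is $(B+b)\chi_{m+1}-2m\,(B+b)\chi_{m-1}$. Start from $(B+b)\chi_0=\i^nn!\,c$ and take $m=1,3,\dots,2n-1$ in turn. The product of the factors $2m$ is $(2n)!/n!$, so $(B+b)\chi_{2n}$ is cohomologous to $\i^n(2n)!\,c$ in the complex of $\S^0_H$. By Lemma \ref{stokes}, it equals $\i^n(2n)!\,\psi$.
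\end{proof}

\subsection{The index formula}
A matrix $P$ over $(\Psi_H^0)^+$ is \emph{Heisenberg elliptic} if its formal symbol $u$ is invertible over $(\S_H^0)^+$. We use two standard facts.

First, if $P,Q$ are bounded and $1-QP$, $1-PQ$ are trace-class, then $P$ is Fredholm, and
\[
\Ind P=\Tr\big((1-QP)^k\big)-\Tr\big((1-PQ)^k\big)
\]
for every $k\ge1$ \cite[Proposition 19.1.14]{Hor}. When $Q$ is a lift of $u^{-1}$, the case $k=2$ is the trace of the usual representative of the K-theoretic boundary $\Ind[u]$.

Second, for an odd $(B,b)$-cocycle $\phi$, the pairing
\[
\langle\phi,u\rangle=\sum_{k\ge0}(-1)^kk!\,(\phi_{2k+1}\otimes\tr)(u,u^{-1},\dots,u,u^{-1})
\]
depends only on the class of $\phi$, see \cite{Get} or \cite[Section 1.2]{LMP}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $Q$ be a lift of $u^{-1}$. By these facts and Theorem \ref{B},
\[
\Tr(\Ind[u])=\Ind P=\Tr[P,Q]=\langle c,u\rangle=\langle\psi,u\rangle
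=\frac{(-1)^{n-1}(n-1)!}{(2\pi\i)^n(2n-1)!}\int_{S_H^*}\tr\big(g\,d(g^{-1})\,(dg\,d(g^{-1}))^{n-1}\big).
\]
Since $d(g^{-1})=-g^{-1}dg\,g^{-1}$, the integrand equals $(-1)^n\tr\big((g^{-1}dg)^{2n-1}\big)$.
\end{proof}

\begin{rk}
The constants can be checked for $n=n_1=1$. There $\delta(a)=-\i\xi^{-1}\partial_xa$ up to lower order, so $c=\psi$ exactly, and Theorem \ref{C} is the winding number formula.

In the 2013 version of \cite{Rod}, Section 3.5 displays $\psi$ both with and without a factor $(-1)^n$. These correspond to orienting $T^*\R^n$ by $(-\omega)^n$ and by $\omega^n$. The factor $1/(2n-1)!$ is present there, but is omitted in the introduction of that paper. The index formula is written there with the integrand $\tr\big(g^{-1}dg\,(d(g^{-1})\,dg)^{n-1}\big)$, and agrees with ours when the orientation of $S_H^*$ is multiplied by $(-1)^{n-1}$.
\end{rk}

\end{document}
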